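\documentclass[a4paper,11pt]{article}
\usepackage[hmargin=2.6cm,vmargin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}\newcommand{\bC}{\mathbf C}\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}\newcommand{\bZ}{\mathbf Z}\newcommand{\bL}{\mathbf L}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\SU}{\mathrm{SU}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PSU}{\mathrm{PSU}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The binary actions of almost simple\\ and quasiprimitive groups}
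\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in a faithful transitive binary action of a finite almost simple group, the point stabilizer has bounded order or belongs, up to bounded index, to a short list. If the socle is not $\PSL_2(q)$, the list consists of symmetric groups, root subgroups, groups of unitary reflections, and groups of rotations of an anisotropic plane.

We also determine exactly the quasiprimitive binary groups that are not almost simple. Apart from the known affine groups, they form two infinite families.
\end{abstract}

\section{Introduction}

A permutation group on a finite set is \emph{binary}, or has relational complexity $2$, if two tuples lie in the same orbit whenever all their corresponding pairs do. Binary groups are the automorphism groups of the finite homogeneous edge-coloured digraphs. They form the first layer in the stratification of finite permutation groups due to Lachlan and Cherlin \cite{Ch1}.

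The primitive binary groups are known, by work of Cherlin \cite{Ch2} and Wiscons \cite{Wis} and a series of papers ending with the monograph of Gill, Liebeck and Spiga \cite{GLS}. They are the symmetric groups in their natural action, the groups of prime order, and the affine orthogonal groups of anisotropic forms.

As a way into the imprimitive case, Gill and Guillot \cite{GG} proposed classifying the binary actions of the almost simple groups, and did so for $A_n$. There are partial results for simple groups with one class of involutions \cite{GG2}, and for simple groups of Lie type in characteristic $2$ when the stabilizer has even order \cite{GGL}. Del Valle and Gill \cite{dVG} have dealt with the quasisimple sporadic groups, and announce joint work with Liebeck on quasisimple groups of untwisted rank at most $2$.

Here we treat all almost simple groups at once. The main tool of \cite{GG} is a graph on the elements of prime order that fix the most points. We work with all pointwise stabilizers instead. Call these subgroups \emph{closed}, and write $\cl(x)$ for the smallest one containing $x$. The following facts apply to elements of any order.

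\begin{lem}\label{l:key}
Let $A$ be a closed subgroup of a binary group $G$.
\begin{enumerate}
\item There is an element $x$ with $A=\cl(x)$. In particular $C_G(x)$ normalizes $A$.
\item If $x\in A$, and $h\in G$ commutes with $h^x$, then $x\in(A\cap A^h)(A\cap A^{hh^x})$.
\end{enumerate}
\end{lem}

Part (2) extends to arbitrary groups a device from Cherlin's treatment of affine groups \cite{Ch2}. Our first main result is the following.

\begin{thm}\label{t:as}
There is an absolute constant $c$ with the following property. Let $G$ be a finite almost simple group with socle $T$, and let $H$ be a core-free subgroup such that the action of $G$ on the cosets of $H$ is binary. Then one of the following holds.
\begin{enumerate}
\item $|H|\le c$.
\item $G=S_n$, and $H$ is the pointwise stabilizer of a subset of $\{1,\dots,n\}$.
\item $T=\PSL_2(q)$, and $H\cap T$ is metabelian or has order at most $60$.
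\item $H$ has a normal subgroup $H_0$ of index at most $c$ such that, up to an automorphism of $T$, one of the following holds:
\begin{enumerate}
\item $T$ is symplectic or unitary and $H_0$ is the group of all transvections with a given centre; or $T$ is ${}^2B_2(q)$ or ${}^2G_2(q)$ and $H_0$ is the centre of a Sylow subgroup for the defining prime;
\item $T=\PSU_n(q)$ with $n\ge4$, and $H_0$ is generated by a unitary reflection;
\item $T\cong\mathrm P\Omega^\epsilon_n(q)$ with $n\ge5$ ($q$ odd if $n$ is odd), and $H_0$ is a group of rotations of an anisotropic plane, acting trivially on its orthogonal complement.
\end{enumerate}
\end{enumerate}
\end{thm}

Thus, outside cases (2) and (3), the stabilizer has an abelian normal subgroup of bounded index. Its order is bounded if $T=\PSL_n(q)$ with $n\ne2,4$, or if $T$ is exceptional of twisted rank at least $2$. Each of (2), (3), (4a), (4b) and (4c) occurs with $|H|$ unbounded (Example~\ref{e:ex}). The theorem is a classification only up to bounded index: we do not compute $c$, and we do not list the actions in (1).

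When the socle is not simple we obtain an exact answer. It follows from a statement about arbitrary binary groups.

\begin{thm}\label{t:factors}
Let $H$ be a point stabilizer in a finite transitive binary group $G$. Let $T_1$ be a non-abelian simple subnormal subgroup of $G$ not contained in $H$. Then $T_1$ has at most two conjugates under $H$. If it has two, $T_1$ and $T_2$, then either $H$ induces a group of order $2$ on $T_1T_2$, or $T_1T_2\cong\Omega_4^+(q)$ with $q$ even and $H$ induces $\mathrm O_2^-(q)$.
\end{thm}

Recall that a permutation group is \emph{quasiprimitive} if all its non-trivial normal subgroups are transitive. If a minimal normal subgroup of such a group has non-trivial centralizer, then the group is primitive. So Theorem~\ref{t:factors}, Example~\ref{e:ex} and the classification of primitive binary groups give the following extension of Wiscons's reduction theorem \cite{Wis}.

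\begin{coro}
A finite quasiprimitive permutation group that is not almost simple is binary if and only if it is one of the following:
\begin{enumerate}
\item a primitive binary group of affine type;
\item $T\wr C_2$, with $T$ any non-abelian simple group, acting on the cosets of $C_2$;
\item $\mathrm O_4^+(q)$, with $q\ge4$ even, acting on the cosets of $\mathrm O_2^-(q)$.
\end{enumerate}
\end{coro}

The proofs use the classification of finite simple groups, and no computer calculation of our own. Theorem~\ref{t:factors} is proved in \S\ref{s:socle}, and Theorem~\ref{t:as} in \S\S\ref{s:sym}--\ref{s:large}.

\section{Background on binary actions}

\subsection*{Closed subgroups and triangles}

All groups are finite unless they are algebraic groups. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. Let $G$ act on the cosets of $H$. A subgroup is \emph{closed} if it is an intersection of one or more conjugates of $H$. If $X$ lies in a closed subgroup, then $\cl(X)$ is the smallest closed subgroup containing it. We shall constantly use the fact that $N_G(\gen X)$ normalizes $\cl(X)$, which is also exploited in \cite{dVG}.

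A \emph{triangle} is a triple $(x,y,z)$ with $xyz=1$. The next lemma is the basic criterion of \cite[\S2]{GG}, applied to tuples of points.

\begin{lem}\label{l:med}
The action is binary if and only if $A\cap CB=(A\cap C)(A\cap B)$ for all closed $A,B,C$. In that case, for every triangle $(x,y,z)\in A\times B\times C$ there are $u\in A\cap C$, $v\in A\cap B$ and $w\in B\cap C$ with $x=uv$ and $y=v^{-1}w$.
\end{lem}

\begin{proof}
The action is binary exactly when cosets of point stabilizers that meet pairwise always have a common element. This is equivalent to the same property for cosets of closed subgroups. Since two such cosets that meet intersect in a third, it suffices by induction to consider three cosets. After a translation these are $A$, $C$ and $xB$, with $x\in A\cap CB$. A common element $u$ gives $v=u^{-1}x$, and we put $w=vy=u^{-1}z^{-1}$.
\end{proof}

We call $u,v,w$ \emph{medians} of the triangle. Unless we say otherwise, $A,B,C$ are the closures of $x,y,z$. From now on the action is assumed to be binary. The lemma has two immediate consequences.
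\begin{itemize}
\item If $A$ is closed and $A\le K\le G$, then the action of $K$ on the cosets of $A$ is binary.
\item If each entry of a triangle is central in its closure, then the entries commute. Indeed $u$ and $v$ then centralize two entries each, hence all three, and $x=uv$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{l:key}]
(1) Choose $x\in A$ with $B=\cl(x)$ maximal. If $B\ne A$, choose $y\in A\setminus B$ with $C=\cl(y)$ minimal, and put $D=\cl(xy)$. Then $y\in C\cap BD=(C\cap B)(C\cap D)$, so $C\cap D\not\le B$. By minimality $C\le D$. Thus $D$ contains $x$ and $y$, contradicting the choice of $x$.

(2) With $g=hh^x$ one checks that $x\,x^g=(x^2)^h$. Apply Lemma~\ref{l:med}.
\end{proof}

We refer to (2) as the \emph{swap lemma}, and keep the notation $g=hh^x$ and $x=uv$, where $u\in A\cap A^h$ and $v\in A\cap A^g$. Note that $h^uh^{-1}$ and $g^vg^{-1}$ lie in $A$. If both are trivial, then $v$ \emph{interchanges $h$ and $h^x$}. This is so whenever $h$ lies in an abelian subgroup that is normalized by $A$ and meets $A$ trivially.

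\subsection*{Commuting triangles}

The next lemma is a variant of the main lemma of \cite{GG}.

\begin{lem}\label{l:comm}
Let $T\trianglelefteq G$, let $p$ be a prime, and let $A$ be minimal among closed subgroups with $p$ dividing $|A\cap T|$. Let $(x,y,z)$ be a triangle of commuting elements of order $p$ in $T$ that generate conjugate subgroups, with $x\in A$ and $y\notin A$. If $Y\le T$ is a $p$-group with $x,y\in Z(Y)$, then some $p$-element of $A\setminus T$ centralizes $Y$.
\end{lem}

\begin{proof}
We have $\cl(x)=A$, and the closures $B,C$ of $y,z$ are other conjugates of $A$. So $A\cap B\cap T$ and $A\cap C\cap T$ are $p'$-groups. The possible medians $u$ form a coset of $D=A\cap B\cap C$. The group $Y$ permutes them and preserves each coset of the $p'$-group $D\cap T$, so it fixes one of them. For this choice $u$ and $v=u^{-1}x$ commute, and $x=u_pv_p$ is the product of their $p$-parts. If $u_p$ were in $T$, both would be trivial.
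\end{proof}

The graph of \cite{GG} joins two conjugates of $x$ when they commute and their quotient, in some order, is again conjugate to $x$. The \emph{component group} $\Delta(x)$ is generated by the connected component of $x$. Taking $T=G$ in the lemma shows that $A$ contains $\Delta(x)$.

\begin{ex}\label{e:ex}
The actions in Theorem~\ref{t:as}(2) are binary \cite{GG}, and so are the actions of $T$ on the cosets of the subgroups in (4a) when $T\neq\PSL_2(q)$ \cite{GGL}. By Lemma~\ref{l:med}, an involution outside a subgroup of index $2$ generates the stabilizer in a binary action. This covers $T\wr C_2$.

Let $G$ be the isometry group of a non-degenerate orthogonal or unitary space of dimension $n$. Let $W$ be a non-degenerate anisotropic subspace, and let $H$ be the pointwise stabilizer of $W^\perp$. The cosets of $H$ are the isometric embeddings of $W^\perp$. Suppose that corresponding pairs of the tuples $(f_i)$ and $(f_i')$ are equivalent. Then the correspondence $\sum a_if_i\mapsto\sum a_if_i'$, for $a_i\in W^\perp$, preserves the form. If one sum is zero, then the other is singular and orthogonal to an image of $W^\perp$, so it is zero too. By Witt's theorem the tuples are equivalent, and the action is binary. If $n\ge7$, no product of three conjugates of elements of $H$ is a non-trivial scalar. By Lemma~\ref{l:med} the action then remains binary modulo scalars. This gives (4b), (4c) and the groups $\mathrm O_4^+(q)$.

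Finally, let $q$ be even. The same argument shows that $\mathrm O_4^-(q)=\PSL_2(q^2).2$ is binary on non-zero singular vectors, because orthogonal singular vectors are proportional. The stabilizer is $q^2\rtimes \mathrm O_2^-(q)$. This is why $\PSL_2$ is listed separately.
\end{ex}

\section{Groups with several simple factors}\label{s:socle}

In this section we prove Theorem~\ref{t:factors}. Let $N=T_1\times\dots\times T_k$ be the product of the $H$-conjugates of $T_1$, with $T_i\cong T$. We replace $G$ by $NH/C_H(N)$, so that $H$ embeds in $\Aut(N)$. Let $P_i$ be the projection of $H\cap N$ to $T_i$. For a set $I$ of indices, let $K_I$ be the centralizer in $H$ of the $T_j$ with $j\notin I$. An element interchanging two factors is a \emph{swap} of them, and the swap is \emph{pure} if its square centralizes them. We use the fact that every automorphism of $T$ has a non-trivial fixed point \cite{Ro}.

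\begin{lem}\label{l:fac}
\begin{enumerate}
\item $P_i\ne T_i$.
\item If a closed subgroup $A\le H$ is normalized by a full diagonal subgroup $D$ of a product of some of the factors, then $A$ centralizes $D$. Hence $K_I$ is closed, and the closure of a pure swap $s$ of $T_1,T_2$ acts on $T_1T_2$ as $\gen s$.
\item If the non-trivial coordinates of $h\in N$ all lie outside the $P_i$, then $H\cap H^h$ stabilizes the set of their positions.
\item Let $s,s'$ be pure swaps of $T_1,T_2$ lying in conjugates of $H$. If $z=ss'$ lies in $H$ and does not centralize $T_1T_2$, then some element of $\cl(z)$ acts on $T_1T_2$ as $s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise every subgroup between $H\cap N$ and $N$ is a direct power of $T$. Let $M$ be a minimal overgroup of $H$. Its action on the cosets of $H$ is primitive and binary, and $M\cap N$ is transitive. By \cite{GLS}, $M\cap N$ induces $A_m\cong T$ in its natural action. Then $A_{m-1}$ is a quotient of $H\cap N$, which is absurd.

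(2) The projection of $A\cap N$ to a factor involved in $D$ is normal, so it is trivial by (1). For $a\in A$ and $d\in D$ we have $d^{-1}d^a\in A\cap N$. So $d^a$ agrees with $d$ in these factors. It has the same number of non-trivial coordinates, so $d^a=d$.

(3) If $u\in H\cap H^h$, then $h^uh^{-1}\in H\cap N$.

(4) We have $z\in(\cl(z)\cap\cl(s))(\cl(z)\cap\cl(s'))$, and (2) applies.
\end{proof}

\subsection*{When there are two factors}

Let $k=2$, and let $A\le H$ be minimal among closed subgroups containing a swap $x$. Apply the swap lemma with $h\in T_1\setminus P_1$. There is no swap in $A\cap A^h$, so there is one in $A\cap A^g$, and $g=hh^x$ normalizes $A$. These elements $g$ generate a diagonal subgroup, so $x$ is pure by Lemma~\ref{l:fac}(2).

Fix a pure swap $s\in H$, view $H$ inside $\Aut(T)\wr\gen s$, and put $K=N_H(T_1)$. Write $z_a=(a^{-1},a)$ and $\Sigma=\{a\in\Aut(T):z_a\in H\}$. If $1\ne a\in\Sigma$, then $sz_a$ is a pure swap, so $s\in\cl(z_a)$. If $(c,1)\in N$ normalizes a subgroup containing $s$, then that subgroup contains the element $z_c$ of $N$. Hence
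\begin{equation}\label{e:sigma}
s\in\cl(z_a)\quad\text{and}\quad z_c\in\cl(z_a)\cap N\qquad\text{for }1\ne a\in\Sigma\text{ and }c\in C_T(a).
\end{equation}

\begin{lem}\label{l:E}
$H\cap T_1=1$.
\end{lem}

\begin{proof}
Suppose that $E=H\cap T_1\ne1$, and put $M=\Sigma\cap T$. Then $M$ contains and normalizes $E$. Let $c\in T_1$, and suppose that $1\ne e\in K_1\cap K_1^c$. Then $e^{-1}e^s\in H\cap H^c$, so $s\in H^c$ and $c\in M$. Hence $M=N_T(E)$, distinct conjugates of $E$ meet trivially, and no triangle has non-trivial entries in three distinct conjugates. So the non-trivial elements of the conjugates other than $E$ lie in distinct cosets of $E$. As $|T:M|\ge5$, this gives
\begin{equation}\label{e:small}
|E|-1\le\tfrac54|M:E| .
\end{equation}
The group $\cl(E\times E)$ contains $s$ and is normalized by $M\times1$. So it contains $z_M=\{z_c:c\in M\}$ and $M'\times1$, whence $M'\le E$. Next, $B=\cl(z_M)$ is normalized by the diagonal copy of $N_T(M)$. For $e\in E$ we have $z_e\in(B\cap K_1)(B\cap K_2)$, so $B\cap T_1=E$. Thus $N_T(M)=M$. By \eqref{e:sigma}, $M$ contains the centralizer of each of its non-trivial elements.

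Suppose that $|M|$ is odd. By \cite{Wil}, a minimal normal subgroup of $M$ lies in a nilpotent Hall subgroup $F$ of $T$ that is a trivial intersection set and contains the centralizers of its non-trivial elements. Then $F\trianglelefteq M$, and $F\ne M$ by Frobenius's theorem. So $M$ is a Frobenius group with kernel $F\le E$, and $|M:F|\le(|F|-1)/2$. This contradicts \eqref{e:small}.

So $|M|$ is even, and the commuting graph on the involutions of $T$ is disconnected. By \cite{Be}, $T$ is $\SL_2(q)$, ${}^2B_2(q)$ or $\PSU_3(q)$ with $q$ even, and $M$ is a Borel subgroup. By \eqref{e:small}, $T=\SL_2(q)$, and $E$ is a Sylow $2$-subgroup. Identify the $T_2$-orbit of the point fixed by $H$ with $\F_q^2\setminus\{0\}$, that point being $e_1$. Then $T_2K$ acts semilinearly and induces at least $\GL_2(q)$, since it contains $z_M$. So corresponding pairs of the triples $(e_1,e_2,ae_1+be_2)$, with $ab\ne0$, are equivalent. By Lemma~\ref{l:fac}(3), an element fixing $e_1$ and $e_2$ lies in $K$, and therefore fixes $e_1+e_2$. As $q>2$, the action is not binary.
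\end{proof}

Assume now that $K\ne1$. Then $\Sigma\ne1$. Otherwise $K$ consists of elements $(a,a)$ and has no involutions, so $s$ is the only involution of $H=\gen s\times K$. Apply the swap lemma to $x=s(a,a)$ and $h=(c,1)$, with $c\notin P_1$. The group $H\cap H^g$ contains a swap, so it contains $s$, and $s^g=s$. This says that $c^a=c$. Hence $a=1$, a contradiction.

Take $1\ne a\in\Sigma$ and put $M=C_T(a)$. As $M\times M$ normalizes $\cl(z_a)$, Lemma~\ref{l:E} shows that it centralizes $\cl(z_a)\cap K$. By \eqref{e:sigma}, $M$ is abelian. The same applies to the non-trivial elements $c$ of $M$. So they all have centralizer $M$, and $B=\cl(z_c)$ does not depend on $c$. It follows that $N_T(M)$ is a Frobenius group with kernel $M$. By coprime action, $C_{\Aut(T)}(M)=M\times J$, where $J$ centralizes $N_T(M)$. Note that $J\cap\Sigma=1$, since $N_T(M)$ is not abelian.

The diagonal copy of $N_T(M)$ normalizes $B$, so it centralizes $B\cap K_1$. But $(e,1)\in K_1$ implies $e\in\Sigma$, so $B\cap K_1=1$. By coprime action again,
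\[
B\cap K=z_M\times(B\cap(J\times J)).
\]
If $|N_T(M):M|\ge3$, then $M\times M$ contains three pairwise complementary conjugates of $z_M$. They contain a non-trivial triangle. The swaps in the corresponding conjugates of $B$ act differently on $M\times M$, so the medians act as elements of $J\times J$, which is impossible. Hence $|N_T(M):M|=2$, and $m=|M|$ is odd. Since $a$ was arbitrary, $\Sigma$ has no involutions. So $C_K(s)$ has odd order, and so does $K$.

Consider triangles $(c_1,c_2,c_3)$ and $(c_1',c_2',c_3')$ of non-trivial elements of conjugates of $M$, with $c_i'$ conjugate to $c_i$. Assume that $c_1$ and $c_2$ do not commute. The elements $(c_i,c_i')$ form a triangle of conjugates of elements of $z_M$. Its medians $u,v$ are swaps, as otherwise they would centralize the triangle. The $2$-part of $v$ is an involution. It acts as $z_ds$ for some $d\in T$, and it inverts $(c_1,c_1')$ and $(c_2,c_2')$. So $(c_1',c_2')$ is $T$-conjugate to $(c_1^{-1},c_2^{-1})$. We conclude that all triangles with these three classes are conjugate in $T$.

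We now count non-commuting triangles with $c_1\in M$. Write $m=2\mu+1$ and $|T|=2mt$. For fixed $c_1$ there are $\mu^2$ pairs of classes, and $2\mu-1$ of them belong to triangles inside $M$. So there are at most $2\mu(\mu-1)^2m$ non-commuting triangles. On the other hand, the $2\mu(t-1)$ non-trivial elements of the other conjugates of $M$ lie in $2(t-1)$ cosets of $M$. Each ordered pair in one coset gives such a triangle, so there are at least $2(t-1)\mu(\mu-1)$ of them.

If $m=3$, then $T$ is $A_5$ or $\PSL_2(7)$ by \cite{FT}. There $A_4$ contains both commuting and non-commuting triangles, a contradiction. So $t-1\le(\mu-1)m$, that is,
\[
|T|\le m(m-1)(m-2).
\]
In a simple group $T\ne\PSL_2(q)$, abelian subgroups have order less than $|T|^{1/3}$ \cite{Vd}. Inspecting $\PSL_2(q)$, we find that $T\cong\SL_2(q)$ with $q$ even, and $m=q+1$.

The group induced by $K$ on $T_1$ has odd order and contains $M$. If it is larger than $M$, it contains a field automorphism $x$. The swap lemma, applied to an involution $h$ of an $x$-invariant Sylow $2$-subgroup with $h^x\ne h$, then gives an element of $K$ interchanging $h$ and $h^x$. This is impossible, so $K\le M\times M$. If $1\ne(e,1)\in K$, then $(e,1)\in\cl(z_e)=B$ as in Lemma~\ref{l:E}, whereas $B\cap K_1=1$. So $H=z_M\gen s$, which is $\mathrm O_2^-(q)$ inside $\mathrm O_4^+(q)$. This proves the theorem for $k=2$. In both outcomes every swap is pure.

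\subsection*{When there are more than two factors}

Take a counterexample with $k\ge3$ and $|H|$ minimal. The proper closed subgroups of $H$ have orbits of length at most $2$ on the factors, and their swaps are pure.

Suppose first that some $x\in H$ maps $T_1\mapsto T_2\mapsto T_3$, these factors being distinct. We claim that $D=H\cap T_1T_2$ has odd order and is centralized by every pure swap $u\in H$ of $T_1,T_2$, if there is such a swap. Otherwise $D$ contains a non-trivial element $u^{-1}u^c$ with $c\in T_1T_2$. By Lemma~\ref{l:fac}(4), $K_{12}$ contains a swap, so $K_{12}=\mathrm O_2^-(q)$. Now $[D,D^x]\le K_{12}\cap T_2=1$, so $D$ and $D^x$ project onto the same torus of $T_2$. Hence there is a non-trivial triangle in $K_{12}\times K_{23}\times K_{13}$. But $K_{12}$ meets the other two groups trivially. This proves the claim.

Choose $t\in T_1\setminus P_1$ of prime order at least $5$, and apply the swap lemma with $h=t(t^2)^x$. The group $H\cap H^h$ stabilizes $\{T_1,T_2\}$. If $u'$ is a swap in it, then $h^{u'}h^{-1}\in D$ is both inverted and centralized by $u'$. So $u'$ centralizes $h$.

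Also $H^g\ne H$. Otherwise $(x^2)^h=xx^g$ would lie in $H\cap H^h$, although it maps $T_1$ to $T_3$. So $v$ has no cycle of length greater than $2$. It follows that $u$ swaps $T_1,T_2$, while $v$ swaps $T_1,T_3$ and normalizes $T_2$. Hence $h^v=h^x$. Then $g^vg^{-1}=h^{xv}h^{-1}$, so $xv$ is a swap in $H\cap H^h$, and $h^{xv}=h$. Thus $v$ interchanges $h$ and $h^x$. In $T_2$ it interchanges $t^x$ with its square, which is impossible.

So $H$ induces a regular elementary abelian $2$-group on the factors. The swap lemma, with $h\in T_1\setminus P_1$, shows that $T_1$ is swapped with any other factor by an element of a proper closed subgroup. Such an element is pure on each of its cycles, so it is an involution. Take two of them, $s$ and $b$, mapping $T_1$ to $T_2$ and $T_3$. The medians of $(sb,b,s)$ show that $\cl(sb)$ has an orbit of length at least $4$. By Lemma~\ref{l:fac}(2), $y=(sb)^2=ss^b$ does not centralize $T_1$. By Lemma~\ref{l:fac}(4), $\cl(y)$ contains a pure swap $s'$ of $T_1,T_2$. For $1\ne c\in C_{T_1}(y)$ we get $1\ne[s',c]\in H\cap T_1T_2$. By Lemma~\ref{l:fac}(4) again, $K_{12}$ contains a swap. This contradicts regularity, and proves Theorem~\ref{t:factors}.

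\section{Symmetric groups}\label{s:sym}

We begin the proof of Theorem~\ref{t:as}. If it fails, there is a sequence of pairs $(G,H)$ whose $i$-th term violates it with $c=i$. We fix a non-principal ultrafilter, and understand all statements to hold for almost all terms. A quantity is \emph{bounded} if it is at most a constant, and \emph{large} otherwise. We write $a\lesssim b$ if $a/b$ is bounded. As $|H|$ is large, $T$ is alternating of large degree, or of a fixed Lie type over a large field, or classical of large dimension.

The groups $A_n$ are dealt with in \cite{GG}, so in this section $G=S_n$. Suppose that a subgroup is normalized by $\Sym(\Lambda)$, with $|\Lambda|\ge5$, and moves a point of $\Lambda$. Two commutators with transpositions show that it contains $\mathrm{Alt}(\Lambda)$. It follows that
\begin{equation}\label{e:supp}
\text{if $x\in H$ is even and moves fewer than $n/3$ points, then $\cl(x)$ fixes $\Fix(x)$ pointwise.}
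\end{equation}
For otherwise $\cl(x)$ contains a conjugate $x'$ of $x$ with disjoint support. Then $\cl(x)=\cl(x')$ is normalized by $\gen{C_G(x),C_G(x')}=S_n$. We also note that
\begin{equation}\label{e:inv}
\text{if $x\in H$ is an even involution, then }\cl(x)\not\le\gen x\times\Sym(\Fix(x)).
\end{equation}
To see this, put $x$ in a four-group that is semiregular on its support, and take medians.

\begin{lem}\label{l:3cyc}
A closed subgroup containing a non-trivial even permutation contains a $3$-cycle.
\end{lem}

\begin{proof}
Let $B$ be a minimal counterexample, and let $x\in B\cap A_n$ have prime order $r$. Then $\cl(x)=B$. If $(x,y,z)$ is a triangle of conjugates of $x$ with $y\notin B$, its medians are odd involutions. In particular $v$ inverts $x$ and $y$.

We first show that $x$ can be chosen to move at most $9$ points. If $r=2$, then by \eqref{e:inv} $B$ does not centralize $C_G(x)$. That group is generated by elements moving at most $4$ points, and we take a commutator. If $r=3$ and $x$ has at least three cycles, obtain $y$ by changing $x$ on $9$ points, inside a regular group $3^2$. Either $x^{-1}y\in B$, or $B$ contains the commutator of $v$ with the restriction of $x$ to these points.

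If $r\ge5$, obtain $y$ by replacing a cycle $c$ of $x$ with its conjugate $c'$ under a $3$-cycle on consecutive points. It is shown in \cite[\S3]{GG} that $cc'$ is an $r$-cycle, and that for $r>5$ the normalizers of $\gen c$ and $\gen{c'}$ in $S_r$ meet trivially. If $y\in B$, then $x^{-1}y$ moves at most $6$ points. Otherwise $v$ inverts $c$ and $c'$, so $r=5$ and $c^{-2}=[c,v]\in B$.

Now \eqref{e:supp} applies to $x$. If $r$ is odd, there is a triangle in which $y$ fixes two points of a cycle of $x$, and then $v$ cannot invert $x$. For $x=c_1c_2d$ with cycles $c_1,c_2$, take $y=c_2^{-1}c_3d$ with $c_3$ a new cycle. For a single cycle, write $x=\alpha\beta$ and take $y=\beta^{-1}\gamma$, where $\alpha,\beta,\gamma$ are cycles of length $(r+1)/2\ge3$ sharing just one point.

If $r=2$, write $x=\alpha\beta$ as a product of two halves and take $y=\beta\gamma$, with $\gamma$ a disjoint copy of $\alpha$. The medians are $\alpha,\beta,\gamma$, and they are odd. So we may take $x=(12)(34)$, and $(12)\in B\le D_8$. Then $y=(13)(24)$ is not in $B$, because $\cl(y)$ contains $(13)$. But no transposition in $S_4$ commutes with both $x$ and $y$.
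\end{proof}

So $H$ contains a $3$-cycle. By \eqref{e:supp} and a triangle in $A_4$, its closure is $S_3$. The closure of a double transposition contains a $3$-cycle, so it is transitive on its four points. Hence the transpositions in $H$ generate a single group $\Sym(\Lambda)$, and $H=\Sym(\Lambda)\times K$, where $K$ has no $3$-cycles.

Suppose that $K\ne1$, and let $\tau\in\Sym(\Lambda)$ be a transposition. If $1\ne a\in K$ moves fewer than $n/4$ points, then $a$ or $\tau a$ contradicts \eqref{e:supp} and Lemma~\ref{l:3cyc}. So the complement of $\Lambda$ is large, and the lemma applies to its symmetric group acting on the cosets of $K$. Thus $K=\gen a$ for an odd involution $a$. Put $x=\tau a$. A subgroup of $H$ normalized by $C_G(x)$ lies in $\gen x\times\Sym(\Fix(x))$, contrary to \eqref{e:inv}. So $K=1$, and we are in case (2).

\section{Groups of Lie type of bounded rank}\label{s:bounded}

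Let $\bG$ be a simple adjoint algebraic group of fixed type in characteristic $p$, with root system $\Phi$. Let $F$ be a Steinberg endomorphism, and let $T=O^{p'}(\bG^F)$, defined over a large field $\F_q$. (For Suzuki and Ree groups, $q$ is replaced by its square root in estimates of the form $q^{\dim}$.) We use standard facts about these groups from \cite{GoLS}. An automorphism of $T$ is \emph{algebraic} if it comes from an automorphism of $\bG$. The quotient of $\Aut(T)$ by the group of algebraic automorphisms is cyclic.

\subsection*{Semisimple elements}

Call a closed subgroup $A$ \emph{semisimple} if $p\nmid|A\cap T|$. By Jordan's theorem, a $p'$-subgroup of $\bG^F$ has an abelian normal subgroup of bounded index. So its $e$-th powers commute, for a bounded $e$.

\begin{lem}\label{l:jordan}
Let $x\in\bG^F$ have semisimple closure $A$, and put $\bC=C_\bG(x)^\circ$ and $L=O^{p'}(\bC^F)$. Then $A$ normalizes every $F$-stable maximal torus $\bS$ of $\bC$, and centralizes $L$.
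\end{lem}

\begin{proof}
The group $S=\bS\cap T$ normalizes $A$, so $(A\cap T)S$ is a $p'$-group normalized by $A$. Its $e$-th powers generate an abelian group containing $S^e$. As $q$ is large, the centralizer of this abelian group in $\bG$ is $\bS$. So $A$ normalizes each $\bS$, and hence $\bC$. Now $[A,L]\le A\cap L\le Z(L)$, and $L$ is perfect.
\end{proof}

A semisimple element is \emph{stable} if it has large order and each root value on it is either $1$ or of large order. Every semisimple element of large order has a stable bounded power. For stable $x$, the group $\bC$ is a Levi subgroup, and $x$ lies in the torus $\bZ=Z(\bC)$.

\begin{prop}\label{p:ss}
Let $T\ne\PSL_2(q)$, and let $x$ be stable with semisimple closure $A$. Then $\dim\bZ=1$, and $\bZ^F$ consists of reflections or rotations as in (4b) or (4c) of Theorem~\ref{t:as}.
\end{prop}

We keep this notation in the next three lemmas, and write $\Phi_\bC$ for the root system of $\bC$.

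\begin{lem}\label{l:reg}
Let $\bS$ be an $F$-stable maximal torus of $\bC$. An $F$-stable closed subsystem $\Psi$ of the roots of $\bS$ that is disjoint from $\Phi_\bC$ has only components of type $A_1$.
\end{lem}

\begin{proof}
Otherwise we may assume that $F$ is transitive on the components of $\Psi$, and that each has rank $r\ge2$ and $N$ positive roots. Let $\bX\ge\bS$ be the corresponding reductive subgroup. Put $X=O^{p'}(\bX^F)$, $S=\bS\cap X$ and $C=A\cap S$. We replace $q$ by a power so that $|X|$ has order of magnitude $q^{2N+r}$.

We count triangles $(x,y,z)$ with $y=(xc)^g$ and $z=(x^{-2}c')^h$, where $c,c'\in C$ and $g,h\in X$. We require that no root of $\Psi$ takes the value $\pm1$ on $xc$ or $x^{-2}c'$. As $x$ is stable, this holds for most $c,c'$. The irreducible characters of $\bX^F$ are bounded on regular semisimple elements, by \cite[7.6]{DL} and the orthogonality relations for Deligne--Lusztig characters. Also $\sum_{\chi\ne1}\chi(1)^{-1}\to0$ for $X$, by \cite[Theorem 1.1]{LS}, since the Coxeter number exceeds $2$. By the class multiplication formula, the number of triangles is $\gtrsim|C|^2q^{2N-r}$.

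We discard the triangles for which $y$ lies in a proper $F$-stable closed connected subgroup $\mathbf M$ of $\bX$ containing $\bS$. There are boundedly many such $\mathbf M$. Each has codimension at least $r$ in every component, with equality only for a maximal parabolic subgroup in type $A$. In that case $\mathbf M$ contains a root $\SL_2$, so the condition on $xy$ is a proper closed condition on each $\mathbf M$-class of elements $y$. Thus only $o(|C|q^{2N-r})$ triangles are discarded. For the others, any two of $\bS,\bS^g,\bS^h$ generate $\bX$.

Take medians with respect to $A,A^g,A^h$. We claim that their squares centralize $X$. The closed subgroup $B=A\cap A^g$ normalizes $\bS$ and $\bS^g$, hence $\bX$. The group $D=B\cap S$ is bounded, because its elements that centralize $\bS^g$ are central in $X$. Moreover $B$ induces $O(\log q)$ automorphisms of $S$, and each non-trivial one has centralizer of index $\gtrsim q^{1/2}$. So there is $s\in S$ that is fixed modulo $D$ only by elements of $C_B(S)$. By the swap lemma $v=ab$ with $a,b\in B$, where $a$ fixes $s$ and $b$ fixes $ss^v$ modulo $D$. Then $a$ centralizes $S$, so $v^2$ fixes $s$ modulo $D$, and $v^2$ centralizes $S$. By symmetry it centralizes $S^g$, and so $X$. The same holds for $u$ and $w$.

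So, as automorphisms of $X$, we have $x=uv$ and $y=vw$ with involutions $u,v,w$. In particular $v$ inverts $x$, and $[S,v]\le C$ is large. There are boundedly many possible actions of $v$ on $S$. Each is shared by $\lesssim|[S,v]|\le|C|$ involutions of $\Aut(X)$. If $i$ is the number of possibilities for $w$ in $\Aut(X)$, we obtain
\[
|C|\,q^{2N-r}\lesssim i .
\]
Now $i\lesssim q^{N+r}$ by \cite[Proposition 1.3]{LLS}. So $N<2r$, the type is $A_2$, and $|C|\lesssim q$. In this type there are $\lesssim q^4$ involutions other than graph automorphisms, so some $w$ is a graph automorphism. It inverts $y$, on which no root is $\pm1$, so it inverts $S^g$. Then $|C|\gtrsim q^2$, a contradiction.
\end{proof}

In particular $L\ne1$. So $A$ consists of algebraic automorphisms centralizing $[\bC,\bC]$, and $A/(A\cap\bZ)$ is a bounded group acting faithfully on $\bZ$. Put $\ell=\max_{a\in A}\dim[\bZ,a]$, and write $h^\vee$ for the dual Coxeter number.

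\begin{lem}\label{l:heis}
If $\bC$ has an $F$-stable simple factor $\bL$ containing long roots, then $h^\vee(\bG)-h^\vee(\bL)\le\ell+2$. If $\Phi$ is simply laced, or $p$ is odd and $\Phi\ne G_2$, then $h^\vee(\bG)-h^\vee(\bL)\le\ell+1$.
\end{lem}

\begin{proof}
Let $\alpha$ be an $F$-fixed long root of $\bL$, with root subgroup $R\le T$, and put $Q=O_p(N_T(R))$. Then $A$ acts linearly on $Q/R$. The subspace $V=[Q/R,x]$ is spanned by the roots $\beta\notin\Phi_\bC$ with $\langle\beta,\alpha^\vee\rangle=1$. So it is $A$-invariant, of dimension $d=2(h^\vee(\bG)-h^\vee(\bL))$. We may assume that $d\ge4$.

For $h\in Q$ with image in $V$, and $g=hh^x$, we have $xx^g=(x^2)^h\rho(h)$ with $\rho(h)\in R$. The commutator relations show that $\rho$ is the quadratic form
\[
\sum\pm N_{\beta,\alpha-\beta}\big(\beta(x)-\beta(x)^{-1}\big)X_\beta X_{\alpha-\beta}.
\]
It has at least $q^{d-2}$ zeros. Under the extra hypothesis it is non-degenerate, and has $\gtrsim q^{d-1}$ zeros.

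For each zero $h$ we get $x=uv$, where $u\in A$ fixes $h$ and $v\in A$ fixes $g$, since $A\cap Q=1$. The map $h\mapsto g$ is bijective on $V$. As $C_V(x)=0$, one of $u,v$ has a fixed space of dimension at most $d/2$. Consider a coset $a\bZ$ with $a\in A$. The torus $C_\bZ(a)^\circ$ acts by scalars on the sum of each $\gen a$-orbit of weight spaces of $\bZ$. So the fixed spaces of the elements of $a\bZ$ form boundedly many orbits under $[\bZ,a]$. Hence there are $\lesssim q^{d/2+\ell}$ zeros, and the lemma follows.
\end{proof}

\begin{lem}\label{l:easy}
\begin{enumerate}
\item For every $\bS$, all roots fixed by $F$ lie in $\Phi_\bC$.
\item If $A\le\bZ$, then $L$ contains a long root subgroup of $T$.
\item Suppose that $\bZ^F$ is a maximal torus of a subgroup $K\cong\SL_2(q^e)$ generated by the roots orthogonal to $\Phi_\bC$. Then $A\not\le\bZ$, and no element of $A\cap K$ inverts $\bZ$.
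\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise apply the swap lemma with $h\ne1$ in the root subgroup $R$. The medians normalize $\bS$ and $\bS^h$ or $\bS^g$, hence $R$. They act linearly on $R$ and have a non-trivial fixed point. So they centralize $R$, and so does $x$.

(2) As $L\ne1$, the group $A$ lies in a proper parabolic subgroup. Let $W$ be the centre of its unipotent radical. For $h\in W$, an element of $A$ interchanges $h$ and $h^x$. It commutes with $x$, so $x^2$ centralizes $W$. Hence $W\le L$.

(3) By \cite{Ma}, $K$ contains a triangle of three conjugates of $x$. They do not commute, as $x$ has large order. So $A$ is not abelian. Suppose that $j\in A\cap K$ inverts $\bZ$. Then $p$ is odd and $j$ has order $4$. By Lemma~\ref{l:jordan}, $\cl(j)$ normalizes the torus $S_j$ of $K$ containing $j$. Now $[S_j,\cl(j)]\le A\cap S_j$ is bounded, since it normalizes $\bZ$. So $\cl(j)$ centralizes $S_j$, and $j$ is central in its closure. But a quaternion subgroup of $K$ contains a non-commuting triangle of conjugates of $j$.
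\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ss}]
When choosing $\bS$, we may multiply the action of $F$ on the roots by any element of the Weyl group of $\bC$. Note also that if $\dim\bZ=1$ and $A\not\le\bZ$, then the first layer of the unipotent radical attached to $\bC$ has self-dual weights for $[\bC,\bC]$. Whenever $\bZ$ turns out to consist of pseudo-reflections or plane rotations, Lemma~\ref{l:easy}(1) shows that it is not split.

\emph{Type $A_{n-1}$.} Choose $\bS$ so that a transversal to the blocks of $\bC$ is $F$-stable. By Lemma~\ref{l:reg} there are just two blocks, of sizes $m_1\ge m_2$. Sizes $(2,2)$ give rotations in dimension $6$, and $m_2=1$ gives unitary reflections. In the latter case $n\ne3$. For in $\mathrm{PGU}_3(q)$ the reflections in three orthogonal vectors form a triangle, and each median centralizes two subgroups $\SU_2(q)$ that generate $T$. In all other cases $A\le\bZ$. Then Lemmas~\ref{l:easy}(2) and~\ref{l:heis} give $n-m_1\le1$, a contradiction.

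\emph{Types $B_n$ ($n\ge3$, $p$ odd), $C_n$ ($n\ge2$) and $D_n$ ($n\ge4$, not ${}^3D_4$).} Here $\bC$ has blocks $\GL_{m_1},\dots,\GL_{m_t}$ and a block of the same type as $\bG$, of rank $n_0$. In type $D$ we arrange that $n_0\ne1$. Take one coordinate from each $\GL$ block, and in type $D$ also one from the last block if $n_0>0$. We can choose $\bS$ so that this set is $F$-stable up to sign. By Lemma~\ref{l:reg}, either $t=1$, or the type is $D$ with $t=2$ and $n_0=0$.

Let $t=1$ and $m=m_1$. If $m\ge2$ and $n_0>0$, choose $\bS$ so that $F$ acts by the same sign on $e_1,e_2,e_n$. The roots $e_1+e_2$, $e_1-e_n$ and $e_2+e_n$ span an $A_2$, contrary to Lemma~\ref{l:reg}. If $m=1$ we get rotations in types $B$ and $D$. In type $C$ we have $A\le C_{\Aut(T)}(L)=\SL_2(q)$, contrary to Lemma~\ref{l:easy}(3). If $m=n$, we get rotations for $C_2$ with $p$ odd, and for $D_4$ after applying triality. In the remaining cases $A\le\bZ$; for $C_2$ with $p=2$ this is because $|A|$ is odd. These are excluded by Lemma~\ref{l:easy}(2) in type $C$, and by Lemma~\ref{l:heis} in types $B$ and $D$.

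Let $t=2$, with $m_1\ge m_2$. The case $(2,2)$ occurs only in untwisted $D_4$, and triality turns it into an excluded case. The case $(3,1)$ in untwisted $D_4$ is treated with ${}^3D_4$ below. Otherwise $A$ stabilizes the two eigenspaces of the first block, so $\ell\le1$. If $F$ interchanges the blocks, then $A\le\bZ$, contrary to Lemma~\ref{l:easy}(2). If not, Lemma~\ref{l:heis} gives $n-1\le2n-2-m_1\le2$, which is false.

\emph{Types $F_4$ (not ${}^2F_4$), $E_6$, $E_7$, $E_8$.} For $\bG$, the dual Coxeter number exceeds the rank by $5,6,11,22$. For a simple factor $\bL$ of a proper Levi subgroup, the excess is at most $2,3,6,11$. Since $\ell\le\operatorname{rank}\bG-\operatorname{rank}\bL$, Lemma~\ref{l:heis} shows that each simple factor of $\bC$ is moved by $F$ or has only short roots. So all factors have type $A_k$ with $k\le3$.

Let $\lambda$ be the sum of the positive coroots of $\bC$ for an $F$-stable Borel subgroup. Let $\Psi$ consist of the roots $\beta$ with $\langle\beta,\lambda\rangle\equiv0\pmod5$. It is $F$-stable and disjoint from $\Phi_\bC$. Its diagram is obtained from the extended Dynkin diagram by deleting nodes whose marks sum to at most $5$. In these types a set of nodes meeting every edge has marks summing to at least $6$. This contradicts Lemma~\ref{l:reg}.

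\emph{Types $G_2$, ${}^3D_4$ and ${}^2F_4$.} Suppose that $\Phi=D_4$ and $\Phi_\bC=A_2$, with $T$ untwisted or ${}^3D_4(q)$. Choose $\bS$ so that $F$ acts as a power of $-\omega$, where $\omega$ has order $3$ and no fixed vectors. Then $\Phi$ is the disjoint union of four $F$-stable subsystems $A_2$, one of which is $\Phi_\bC$. This contradicts Lemma~\ref{l:reg}. That lemma, applied to a long $A_2$, also excludes a short $A_1$ in $G_2$ and $A_1^3$ in ${}^3D_4$. Applied to the orthogonal $B_2$, it excludes $L={}^2B_2(q)$ in ${}^2F_4(q)$.

In the remaining cases $L=\SL_2(q)$, and we contradict Lemma~\ref{l:easy}(3). For $G_2$ we have $A\le K$. For ${}^2F_4$ the group $A$ has odd order and induces a $2$-group on $\bZ$, so $A\le\bZ$. For ${}^3D_4$ we have $A\le K.3$, and $\ell=3$ by Lemma~\ref{l:heis}. So an element of $A\cap K$ inverts $\bZ$.

Finally, in ${}^2B_2$ and ${}^2G_2$ stable elements are regular, contrary to Lemma~\ref{l:reg}.
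\end{proof}

\begin{coro}\label{c:ss}
If $T\ne\PSL_2(q)$ and $A$ is a semisimple closed subgroup, then a subgroup of bounded index in $A\cap T$ is trivial, or is as in (4b) or (4c).
\end{coro}

\begin{proof}
A subgroup $J$ of bounded index lies in a maximal torus. Suppose that $J$ is large. Choose $x\in J$ so that every root with large image on $J$ has large order on $x$, and replace $x$ by a stable power. Then a subgroup of bounded index in $J$ lies in $\bZ$.
\end{proof}

\subsection*{Unipotent elements}

Let $\mathcal R$ be the set of subgroups described in (4a), including the Sylow $p$-subgroups of $\PSL_2(q)$ and the short root subgroups of $\Sp_4(2^f)$. For other types $\mathcal R$ is empty. Let $U$ be a Sylow $p$-subgroup of $T$.

\begin{prop}\label{p:uni}
A closed subgroup that is not semisimple contains a member of $\mathcal R$.
\end{prop}

\begin{proof}
By \cite[Lemma 4.1]{GGL}, a long root element $x$ has $\Delta(x)=T$ unless $T$ is as in (4a) or is $\PSL_2(q)$.

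\emph{Suppose that $p$ is odd.} Let $A$ be minimal among closed subgroups of order divisible by $p$, and let $x\in A$ have order $p$. Lemma~\ref{l:comm}, with $G$ in place of $T$ and the triangle $(x^{-2},xz,xz^{-1})$, shows that
\begin{equation}\label{e:P}
\text{if $g\in T$ and $z=[x,g]$ commutes with $x$ and $g$, then $z\in A$.}
\end{equation}
So $A$ meets non-trivially every abelian $p$-subgroup of $T$ that $x$ normalizes but does not centralize. We may assume that $x$ normalizes $U$. If $x\notin T$, it acts non-trivially on $Z(U)$, or is a triality and acts non-trivially on the abelian group generated by the roots of height at least $3$. So we may assume that $x\in U$.

Let $T$ be symplectic or unitary. Let $W\trianglelefteq U$ be the abelian group of symmetric or Hermitian matrices attached to a maximal totally isotropic subspace. By \eqref{e:P}, $A$ contains some $f\ne0$ in $W$. Diagonalize $f$, with first term $f_1$ of rank one. If $1+t$ and $1-t$ are non-zero squares in $\F_q$, then $f\pm tf_1$ are conjugate to $f$, and so $tf_1\in A$. Thus $A\cap R$ has bounded index in $R=\F_qf_1$. Distinct conjugates of $A$ share no $p$-element, so $N_T(R)$ normalizes $A\cap R$. Hence $R\le A$.

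Let $T$ be $G_2(3^f)$ or ${}^2G_2(q)$. Each element of $U\setminus Z(U)$ has a non-trivial commutator in $Z(U)$, so $A\cap Z(U)\ne1$. A torus is transitive on the non-trivial elements of $Z(U)$ for ${}^2G_2$, and on those outside its two root subgroups for $G_2$. Commuting triangles now show that $A$ contains $Z(U)$ or a root subgroup. For $G_2$ this gives $T\le A$, since long and short root subgroups are conjugate in $\Aut(T)$.

For the other types, $R=Z(U)$ is a long root subgroup and $Q=O_p(N_T(R))$ is special with centre $R$. It suffices to show that $A\cap Q\ne1$, for then $A\cap R\ne1$ by \eqref{e:P}, and $T\le A$. Suppose that $x\notin Q$. For $\PSL_n(q)$, the group $Q$ is a product of two abelian normal subgroups of $U$, and we are done. Otherwise $x-1$ has rank at least $3$ on the symplectic space $Q/R$. It is enough to check this for long root elements of the factors of the algebraic Levi subgroup: the rank is at least $3$ in types $B$, $D$ and $G_2$, and is $5,6,8,12$ in types $F_4,E_6,E_7,E_8$. Hence there is a vector $v$ such that $[v,x]$ is non-zero, fixed by $x$ and orthogonal to $v$. (Use a longest Jordan block if $(x-1)^2\ne0$, and the Chevalley--Warning theorem otherwise.) The preimage of $\gen{v,[v,x]}$ is abelian, and is normalized but not centralized by $x$.

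\emph{Suppose that $p=2$.} Let $A$ be minimal among closed subgroups with $|A\cap T|$ even, and let $x\in A\cap T$ be an involution. In Lemma~\ref{l:comm} we can take $Y$ to contain the centre of a Sylow subgroup, and an automorphism centralizing that centre is algebraic. So if all algebraic $2$-elements are inner, then $\Delta(x)\le A$. By \cite[Theorem 2]{GGL}, for $q>2$ the group $\Delta(x)$ is $T$ or a member of $\mathcal R$.

There remain the types $A_n$, $D_n$ and $E_6$, untwisted or twisted by an involution. Let $\{\alpha_i\}$ be an $F$-stable set of pairwise orthogonal roots, or of two roots at angle $\pi/3$. Let $E\le T$ be the group of $F$-fixed points in the product of their root subgroups. We claim that no triangle as in Lemma~\ref{l:comm} lies in $E$. Let $\mathbf Y$ be the unipotent group generated by the roots $\beta$ for which the products $(\beta,\alpha_i)$ are non-negative and not all zero. These roots span the root space, as one sees by applying reflections in the $\alpha_i$. An automorphism centralizing $Y=\mathbf Y^F$ is algebraic and centralizes $\mathbf Y$. By the Frattini argument, its coset modulo $\bG$ contains an automorphism that normalizes a maximal torus and fixes all these roots. So it lies in $\bG$. This proves the claim.

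By the classification of involutions \cite{AS}, $x$ lies in such a group $E$ for orthogonal roots, at least one of which is fixed by $F$, and all coordinates of $x$ are non-zero. The elements of $E$ with non-zero coordinates are all conjugate, so $E\le A$. In particular $A$ contains a long root subgroup. If $T$ is unitary, we are done. Otherwise the long root subgroups are connected by pairs at angle $\pi/3$, and the claim gives $T\le A$.
\end{proof}

If $T=\PSL_2(q)$, the proposition and Dickson's list of subgroups give case (3). We now assume that $T\ne\PSL_2(q)$. For $R\in\mathcal R$ we put $Q=O_p(N_T(R))$, except that for ${}^2G_2$ we take the derived subgroup of this group. Then $V=Q/R$ is an irreducible module for $N_T(R)$. In the classical cases $n$ denotes the dimension of the natural module.

\begin{lem}\label{l:normal}
If $A$ is closed and $R\in\mathcal R$ is a Sylow subgroup of $A\cap T$, then $R\trianglelefteq A$.
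\end{lem}

\begin{proof}
Suppose not. In ${}^2B_2$ and ${}^2G_2$, two conjugates of $R$ generate $T$. So $T$ is classical, and we may take $R$ to be a transvection group. The centres of its conjugates in $A$ span a hyperbolic plane $W$, since otherwise these conjugates generate a group with a larger Sylow subgroup. So $A$ stabilizes $W$ and contains $\SL_2(q)$.

Take $x\in N_A(R)$ acting on $V$ as a generator $\lambda$ of $\F_q^\times$, and apply the swap lemma with $h\in Q\setminus R$. Each median stabilizes two planes that meet in the centre of $R$, so it normalizes $Q$. As $A\cap Q=R$, the semilinear map $v$ interchanges a vector of $V$ with its multiple by $\lambda$. So $\lambda^{-1}$ is a Galois conjugate of $\lambda$, which is false for large $q$.
\end{proof}

\begin{prop}\label{p:R}
If $H$ contains $R\in\mathcal R$, then $R\trianglelefteq H$ and $|H\cap T:R|$ is bounded and prime to $p$.
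\end{prop}

\begin{proof}
Suppose that $R$ is not a Sylow subgroup of $H\cap T$. Let $B$ be minimal among closed subgroups with $|B\cap T|_p>|R|$. We may take $R$ to be any member of $\mathcal R$ in $B$. Choose $x\in N_{B\cap T}(R)$ of order $p$ modulo $R$, so that $B=\cl(R,x)$. By Lemma~\ref{l:normal}, the intersection of two distinct $N_T(R)$-conjugates of $B$ normalizes $R$. So the proof of Lemma~\ref{l:comm} applies modulo $R$. We may take $Y/R$ to contain $Z(U/R)$, and a $p$-element of $\Aut(T)$ centralizing this section is inner. Thus $B$ contains every commuting triangle of conjugates through $x$ in $N_T(R)/R$.

We may assume that $x\in Q$. For odd $p$ this follows from \eqref{e:P}, read modulo $R$. For $p=2$ and $x\notin Q$, write $x=(1+\nu)w$, where $1+\nu$ is an involution of the Levi subgroup acting on $V$, and $w\nu=0$. The elements of the cosets $(1+\lambda\nu)(\lambda w+V\nu)$, for $\lambda\in\F_q^\times$, commute and are all conjugate. Hence $B/R$ contains $V\nu\ne0$.

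Now $(B\cap Q)/R$ contains every $w'\in V$ such that $w'$ and $x+w'$ lie in the orbit of $x$. These generate a subgroup of order greater than $|V|^{1/2}$. But distinct $N_T(R)$-conjugates of $B$ share no non-zero vector of $V$. So $N_T(R)$ normalizes $B$, and $Q\le B$.

Suppose that $T$ is classical with $n\ge4$. Then $Q$ contains a short root element $s$. The closure of $s$ contains a member of $\mathcal R$ other than $R$: for $\Sp_4(2^f)$ the group $Q$ itself contains one, and otherwise $N_T(\gen s)$ normalizes no transvection group. So two distinct maximal parabolic subgroups normalize $B$, and $T\le B$, a contradiction.

In the other cases $B$ normalizes the Sylow subgroup $U\ge R$. For $g\in T\setminus N_T(U)$, the group $K=B\cap B^g$ is semisimple, so $|K|\lesssim\log q$ by Corollary~\ref{c:ss}. For $\PSU_3$ and ${}^2B_2$ we have $Q=U$. Count the pairs of $p$-elements that lie in the same coset of $U$. This shows that some three distinct Sylow subgroups contain $\gtrsim|U|^3/|T|\gtrsim|R|$ triangles. Each of these is determined by its medians, so $|R|\lesssim(\log q)^2$, which is false.

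For ${}^2G_2$, the group $K$ has a regular orbit on $R$. By the swap lemma it has exponent at most $2$. A subgroup $A_4$ of $\PSL_2(q)<T$ contains a triangle through an element of $Q\setminus R$, with entries in distinct Sylow subgroups. So this element is inverted by an involution normalizing $U$. But such involutions centralize $V$.

So $R$ is a Sylow subgroup of $H\cap T$, and $R\trianglelefteq H$. Suppose that $|H\cap T:R|$ is large, and take a stable $x\in H\cap T$. Then $N_T(\gen x)$ does not normalize $R$. Indeed, if $x$ centralizes $R$, it also centralizes an opposite root subgroup. Otherwise an element conjugating $x$ to $x^{-1}$, or to $x^{-q}$ in the unitary case, moves $R$. Hence $\cl(x)$ is semisimple, and Proposition~\ref{p:ss} applies. The order of $x$ divides $q+1$, so $x$ centralizes $R$. This rules out rotations in dimension $5$. So $x$ is a unitary reflection, or a rotation in $\PSU_4(q)\cong\mathrm P\Omega_6^-(q)$.

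By the swap lemma modulo $R$, each $w\in V$ is interchanged with $wx$ by an element of $A=\cl(R,x)$. For an eigenvector whose eigenvalue has large order, this element cannot be $\F_{q^2}$-linear. If $x$ is a reflection, then $A$ centralizes $C_V(x)\ne0$, so it is linear. If $x$ is a rotation, it is a scalar on $V$, and $A$ commutes with the action of the Levi subgroup $\SU_2(q)$. The non-linear elements of $A$ then stabilize at most $q+1$ of the $q^2+1$ lines of $V$. Both cases are impossible.
\end{proof}

\subsection*{Field automorphisms}

It remains to show that $H$ has bounded image modulo algebraic automorphisms. Otherwise the order of this cyclic image is divisible by a large power $m$ of a prime $r$. Let $A\le H$ be minimal among closed subgroups whose image has order divisible by $m$. Let $y\in A$ be an $r$-element whose image has order $m$.

In the swap lemma for $y$, one of the medians has image of order divisible by $m$. So $h$ or $hh^y$ normalizes $A$. It follows that $[W,y^2]\le A$ for every abelian subgroup $W\le T$ normalized by $y$.

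If $r=p$, we may assume that $y$ normalizes $U$. Taking $W=Z(U)$ shows that $A$ contains some $R\in\mathcal R$. The same argument modulo $R$, with $W=V$, then contradicts Proposition~\ref{p:R}.

If $r\ne p$, lift $y$ to an endomorphism of $\bG$ commuting with $F$. Together they generate a group $\gen s\times\gen{F_0}$, where $s$ is a semisimple automorphism and $F_0$ is a Steinberg endomorphism with $F\in\gen sF_0^m$. This group stabilizes the centralizer $\bS$ of an $F_0$-stable maximal torus of $C_\bG(s)^\circ$, and $\bS$ is a maximal torus of $\bG$. For $S=\bS\cap T$ we have $|C_S(y^2)|\lesssim|S|^{2/m}$. So $|A\cap S|\gtrsim|S|^{1-2/m}$. As $\bG$ has rank at least $2$, this contradicts Corollary~\ref{c:ss} or Proposition~\ref{p:R}.

This proves Theorem~\ref{t:as} for groups of bounded rank.

\section{Classical groups of large dimension}\label{s:large}

Now $T$ is classical, $q$ is arbitrary, and the natural module $V$ has large dimension $n$ over a field $\F$. Elements of $G$ are semisimilarities of $V$ modulo scalars. For linear groups we take $V=W\oplus W^*$ with its hyperbolic form. In that case the vectors we choose lie in $W$ or $W^*$, and scalars and polynomials are chosen separately on the two summands.

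The \emph{support} of an isometry $x$ is $[V,x]$, and its \emph{rank} is the dimension of its support. An element of $G$ has at most one representative that is an isometry of rank at most $n/3$, and we always use that one. For $u,w$ spanning a totally singular plane, with one in each summand in the linear case, the \emph{Siegel element} $s(u,w)$ is
\[
s(u,w)=1+\varphi-\varphi^\dagger,\qquad\varphi\colon v\mapsto(v,w)u,
\]
where $\dagger$ denotes the adjoint. The Siegel elements are conjugate in $T$, and $s$ is biadditive on a totally singular subspace. A \emph{pencil} is a triangle of elements $s(u_i,w)$, where $u_1+u_2+u_3=0$ and $\gen{u_1,u_2,w}$ is totally singular of dimension $3$.

\subsection*{Elements of small rank}

The first lemma is the usual extraction of root elements by commutators.

\begin{lem}\label{l:extract}
\begin{enumerate}
\item Let the isometry $b$ move the singular vector $w$. Let $U\le C_V(b)\cap w^\perp$ be a totally singular $3$-space meeting $\gen{w,wb}$ trivially. Then the elements $[s(u,w),b]$, for $u\in U$, generate a group containing a pencil.
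\item Let $V'$ be non-degenerate, of dimension greater than a suitable absolute constant. A subgroup $A\le G$ that is normalized but not centralized by $L=\Omega(V')$ contains a pencil.
\end{enumerate}
\end{lem}

Here $\Omega(V')$ denotes the quasisimple classical group on $V'$.

\begin{proof}
(1) The commutator is $e(u)=s(u,w)^{-1}s(u,wb)$. If $(w,wb)=0$, it equals $s(u,wb-w)$. Otherwise $e(u)e(u')e(u+u')^{-1}=s(u,\kappa u')$ for a fixed $\kappa\ne0$.

(2) As $L$ is perfect, there are $a\in A$ and a Siegel element $s\in L$ such that $b=[a,s]\in A$ does not centralize $L$. It has rank at most $4$ and moves a singular vector of $V'$. Apply (1) inside $V'$.
\end{proof}

Let $Y$ be a subspace of dimension at most $n/3$. The non-degenerate subspaces $V'\le Y^\perp$ of large dimension span $Y^\perp$. So a subgroup without pencils that is normalized by all the groups $\Omega(V')$ has support in $Y$.

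\begin{lem}\label{l:support}
$H$ contains no Siegel element. Hence, if $X\subseteq H$ is a set of isometries with $\dim[V,X]\le n/3$, then $[V,\cl(X)]=[V,X]$.
\end{lem}

\begin{proof}
Otherwise all Siegel elements have conjugate closures, so each of these closures is the closure of every Siegel element in it. The Siegel elements are connected by pencils and generate $T$. So some pencil $(s(u_i,w))$ has three distinct closures $A_i$.

In the linear case, $A_i\cap A_j$ contains no Siegel element, so it has support in $\gen{u_1,u_2,w}$. A non-trivial element with such a support is a Siegel element. So the medians are trivial, which is impossible.

In the other cases all pencils are conjugate, so $A_i$ contains none. Then $A_i$ has support $\gen{u_i,w}$, and the medians have support in $\gen w$. This is also impossible.
\end{proof}

\begin{lem}\label{l:square}
There is an absolute constant $c_1$ such that if $x\in H$ has rank at most $n/3$, then $x^2$ has rank at most $c_1$.
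\end{lem}

\begin{proof}
Let $V'\le C_V(x)$ be spanned by two orthogonal hyperbolic pairs, and let $u_1,u_2\in V'$ span a totally singular plane. Suppose that $x^2$ has large enough rank. By the Chevalley--Warning theorem there is $w\in V'^\perp$ such that $wx^2\ne w$ and $\gen{w,wx,wx^2}$ is totally singular. Put $w'=w+wx$, and apply the swap lemma to $A=\cl(x)$ with
\[
h=s(u_1,w)s(u_2,w'),\qquad g=s(u_1,w')s(u_2,w'+w'x).
\]
By Lemma~\ref{l:support}, $A$ fixes $V'$ pointwise. So one median fixes $V'+V'h$ pointwise, and the other fixes $V'+V'g$. Both subspaces contain $w'$. Hence $x$ fixes $w'$, and $wx^2=w$, a contradiction.
\end{proof}

\begin{lem}\label{l:H0}
The elements of bounded rank in $H$ form a closed normal subgroup $H_1$, whose support $W_1$ has bounded dimension.
\end{lem}

\begin{proof}
Let $A\le H$ be closed with support of bounded dimension $d$. By Lemma~\ref{l:key}(1) we have $A=\cl(x)$, and $x$ has rank $d$ by Lemma~\ref{l:support}. Decompose $V$ into orthogonally indecomposable $x$-modules. By Lemma~\ref{l:square}, we get $V=V'\perp V''$, where $x$ has rank at most an absolute constant $c_2$ on $V''$. If $p$ is odd, $x=-1$ on $V'$. If $p=2$, then $V'$ is an orthogonal sum of $4$-spaces on each of which $x=1+\nu$ is a Siegel element.

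Let $t\in A$ have rank at most $k$, and suppose that $d$ is large enough in terms of $k$. We claim that $t$ fixes $V'$ pointwise. For odd $p$ this follows from Lemma~\ref{l:extract}(2). For $p=2$, let $v,w\in V'$ be such that $\gen{v,v\nu,w,w\nu}$ is totally singular. Then $s(v\nu,w)s(v,w\nu)$ commutes with $x$, so it normalizes $A$. If $t$ fixes $v$, $v\nu$ and $w\nu$, its commutator with $t$ is $[s(v\nu,w),t]$. As $d$ is large, $v$ can range over a $3$-space in general position. By Lemmas~\ref{l:extract}(1) and~\ref{l:support}, if $t$ fixes $w\nu$ then it fixes $w$. Applying this first to $w\in V'\nu$, and then to the standard bases of the $4$-spaces, proves the claim.

So all such $t$ have support in $[V'',x]$, of dimension at most $c_2$. Suppose that the supports of the elements of bounded rank span subspaces of unbounded dimension. Choose finitely many of them whose supports span more than $c_2$ dimensions, and let $k$ be their largest rank. Adding further elements makes $d$ as large as we like, and we get a contradiction.
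\end{proof}

\subsection*{Elements of large rank}

Let $h\in T$ have bounded rank, with support meeting $W_1$ trivially. If $a\in H\cap H^h$, then $h^a=bh$ with $b\in H_1$. Ranks add when supports are independent, so $b=1$. Thus
\begin{equation}\label{e:cent}
H\cap H^h\text{ centralizes }h .
\end{equation}

We need vectors in general position. Let $f_1,\dots,f_k$ be boundedly many semilinear maps on a subspace of bounded codimension. Suppose that no non-trivial $\F$-linear combination of them has bounded rank, where the rank of an additive map is the logarithm to base $|\F|$ of the order of its image. Let $Y\ge W_1$ have bounded dimension. Call $u$ \emph{generic} if the $uf_i$ are independent modulo $Y$ and span a totally singular subspace of $Y^\perp$. By Warning's theorem, the second condition holds for a proportion at least $|\F|^{-C}$ of all vectors, with $C$ bounded. The first fails only for a proportion $|\F|^{-M}$, with $M$ large. So generic vectors exist, and generate a subgroup of bounded codimension. When we choose several of them, we add the images of the earlier ones to $Y$.

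\begin{lem}\label{l:quad}
Let $x\in H\setminus H_1$ be linear, and suppose that $f(x)$ has bounded rank for a quadratic polynomial $f$. Put $E=\F[X]/(f)$. Then each $a\in\cl(x)$ is linear, and acts as one fixed element of $E$ on $Eu=\gen{u,ux}$, for all $u\in\ker f(x)$ that are generic for $1,x$.
\end{lem}

\begin{proof}
Choose a second generic vector $w$. The adjoint of $f(x)$ also has bounded rank, so $V/(Ew)^\perp$ is a cyclic module annihilated by $f$. It is therefore isomorphic to $Eu$. Let $\varphi\colon V\to Eu$ be an $x$-homomorphism vanishing on $(Ew)^\perp$. Then $1+\varphi-\varphi^\dagger$ is a product of at most two Siegel elements, and commutes with $x$. By \eqref{e:cent} it commutes with $a$.

If $\varphi$ is onto, the support of this element is $Eu+Ew$. Varying $w$, we see that $a$ stabilizes $Eu$, and likewise $Ew$. So $a$ commutes with every $\varphi$. Hence it is linear and acts on $Eu$ as an element of $E$, determined by its action on $V/(Ew)^\perp$. Any two vectors $u$ have a common partner $w$.
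\end{proof}

\begin{prop}\label{p:index}
$|H:H_1|\le8$.
\end{prop}

\begin{proof}
We first show that $x^2\in H_1$ for all $x\in H$. Suppose not. By \eqref{e:cent} and the swap lemma, an element $v\in\cl(x)$ interchanges $h$ and $h^x$, for each $h$ used below.

Suppose that no non-trivial combination of $1,x,x^2$ has bounded rank. Choose generic $u_1,\dots,u_4$, and put
\[
h=s(u_1,u_4)\,\big(s(u_1,u_2)s(u_3,u_4)\big)^x .
\]
The supports of $h$ and $h^x$ meet in $I=\gen{u_1x,u_4x}$, which $v$ must stabilize. An isometry $h$ defines a form $\omega(a(h-1),b)=(a,b)$ on its support, the Wall form. It vanishes on $I$ for $h$ but not for $h^x$, a contradiction.

So some combination $\alpha+\beta x+\gamma x^2$ has bounded rank. If $x$ is not linear, compare the values of this map at $u$ and at scalar multiples of $u$, or for a duality use the decomposition $W\oplus W^*$. This gives $\beta=0$ and $x^2\in H_1$. So $x$ is linear, and Lemma~\ref{l:quad} applies. Take $h=s(u,w)$ with $u,w$ generic. Then $v$ commutes with $x$ on $Eu+Ew$, so $h^{x^2}=h$. But $x^2$ is not a scalar on $Eu$, so it does not stabilize $\gen{u,w}$.

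Thus $H/H_1$ is an elementary abelian $2$-group, and the linear elements form a subgroup of index at most $4$. Suppose that linear elements $x,y$ generate a four-group modulo $H_1$. One of the medians $u,v$ of $(x,y,(xy)^{-1})$ lies outside $H_1$. Replacing $y$ by $xy$ if necessary, we may assume that $\cl(x)\cap\cl(y)\not\le H_1$. By Lemma~\ref{l:quad}, $y=\alpha+\beta x$ on a subspace of bounded codimension, with $\alpha\beta\ne0$. As $x^2,y^2\in H_1$, we get $p=2$. After scaling, on such a subspace we have
\[
x=1+\nu,\qquad y=1+\lambda\nu,\qquad\nu^2=0,\qquad\lambda\ne0,1 .
\]
Take generic $u,w$ in it, and put $g=s(u,w\nu)$, $h=s(\lambda^{-1}u,w\nu)$ and $s=s(u\nu,w\nu)$. Then $x^g=xs$ and $y^h=ys$, so $xy=x^gy^h$. By Lemma~\ref{l:med}, $xy\in(H\cap H^g)(H\cap H^h)$. By \eqref{e:cent}, $xy$ stabilizes $\gen{u,w\nu}$. But $uxy=u+(1+\lambda)u\nu$, a contradiction.
\end{proof}

We can now finish the proof of Theorem~\ref{t:as}. Choose a non-degenerate subspace $V_0\ge W_1$ of bounded dimension greater than $3\dim W_1+20$. The action of $\Omega(V_0)H_1$ on the cosets of $H_1$ is binary. As in Example~\ref{e:ex}, it remains binary modulo the scalars of $V_0$. The quotient is almost simple of bounded rank, and $H_1$ embeds in it as a core-free subgroup of large order.

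By \S\ref{s:bounded}, a subgroup of bounded index in $H_1$ acts on $V_0$ as a full transvection group, a group of unitary reflections, or a group of rotations of an anisotropic plane. No scalar factors occur, because the ranks are less than $\dim V_0/3$. The group $H_1$ is trivial on $V_0^\perp$, and has index at most $8$ in $H$. In the first case the subgroup is characteristic in $H_1\cap T$, and in the other cases we pass to its core in $H$. So conclusion (4) holds for a bounded $c$. This contradicts the choice of our sequence, and Theorem~\ref{t:as} is proved.

\end{document}
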